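\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pq}{\Delta_{(1,q)}}
\newcommand{\dn}[1]{{\downarrow}#1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Classifying the Integer Decomposition Property]{Classifying the Integer Decomposition Property in Reflexive Simplices with Repeated Weights}
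\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflexive simplices $\Pq$ with the integer decomposition property (IDP) have been classified when $q$ has at most three distinct entries.
We classify them for any number of distinct entries, provided that each entry larger than $1$ occurs at least twice.
They correspond bijectively to naturally labeled posets that avoid one five-element pattern, together with a choice of multiplicities.
We also prove that each of them has a regular unimodular triangulation, so that in this class IDP is equivalent to the existence of such a triangulation.
As consequences, IDP can be tested there in polynomial time, and the number of IDP simplices with given multiplicities, all at least two, does not depend on those multiplicities.
Almost none of these simplices are affine free sums, which answers a question of Braun, Davis and Solus for repeated weights.
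\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be an $n$-dimensional lattice polytope.
Its \emph{$h^\ast$-polynomial} is defined by
\[
\sum_{t\geq0}|tP\cap\Z^n|\,z^t=\frac{h^\ast(P;z)}{(1-z)^{n+1}}.
\]
We say that $P$ has the \emph{integer decomposition property}, or is \emph{IDP}, if for all $t\geq1$ each lattice point of $tP$ is a sum of $t$ lattice points of $P$.
A polytope with a unimodular triangulation is IDP.
We call $P$ \emph{reflexive} if the origin is interior to $P$ and the polar of $P$ is again a lattice polytope.

Much of the interest in IDP has come from unimodality conjectures, and the main ones are now decided.
Bruns and R\"omer~\cite{BR} proved that $h^\ast(P;z)$ is unimodal when $P$ is Gorenstein and has a regular unimodular triangulation.
Adiprasito, Papadakis, Petrotou and Steinmeyer~\cite{APPS,APP} replaced the triangulation by IDP, as conjectured by Hibi and Ohsugi.
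Ferroni~\cite{Ferroni} showed that IDP alone does not suffice, and Hibi and Miyashita~\cite{HM} disproved the analogous statement for standard graded Gorenstein domains.
These results do not say which reflexive polytopes are IDP.
That problem is open even for the simplices
\[
\Pq:=\conv\Big\{e_1,\ldots,e_n,-\sum_{i=1}^nq_ie_i\Big\},\qquad q\in\Z_{>0}^n,
\]
which define the weighted projective spaces with a weight equal to $1$.
We regard $q$ as a multiset.
The simplex $\Pq$ is reflexive exactly when every $q_i$ divides $1+q_1+\cdots+q_n$.

Braun, Davis and Solus~\cite{BDS} began the study of IDP in this family, sorting the vectors $q$ by their number $k$ of distinct entries.
They found a necessary condition for all $k$ and a classification for $k\leq2$.
Braun and Hanely~\cite{BH} constructed regular unimodular triangulations for $k=2$.
Braun, Davis, Hanely, Lane and Solus~\cite[Theorem 3.4]{BDHLS} obtained the classification for $k=3$ by a long case analysis, and they proposed a conjectural classification for all $k$ \cite[Conjecture 3.5]{BDHLS}.
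Our purpose is to give a classification for all $k$ when the entries of $q$ are repeated.

A poset $\Omega=([k],\preceq)$ is \emph{naturally labeled} if $i\preceq j$ implies $i\leq j$.
We write $\dn{j}:=\{i:i\preceq j\}$.

\begin{definition}\label{def:main}
Let $\Omega$ be a naturally labeled poset on $[k]$ and let $x\in\Z_{>0}^k$.
Define integers $d_1,\ldots,d_k$ recursively, and then $r_1,\ldots,r_k$, by
\[
d_j:=1+x_j\prod_{i<j,\ i\not\preceq j}d_i,\qquad\qquad r_j:=\prod_{i\in[k],\ i\not\preceq j}d_i.
\]
Let $q(\Omega,x)$ consist of $x_j$ copies of $r_j$ for each $j$.
We say that $\Omega$ is \emph{nested} if, for every $j$, the sets $\dn{u}\cap[j]$ with $u\succeq j$ are totally ordered by inclusion.
\end{definition}

Equivalently, $\Omega$ is nested if it has no induced zigzag $a\prec u\succ j\prec v\succ b$ in which the labels satisfy $a,b<j$.

\begin{theorem}\label{thm:main}
Let $\Pq$ be reflexive, and suppose that every entry of $q$ larger than $1$ occurs at least twice.
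The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\Pq$ is IDP.
\item $\Pq$ has a regular unimodular triangulation.
\item $q=q(\Omega,x)$ for some nested poset $\Omega$ and some $x$.
\end{enumerate}
In \textup{(3)} we have $r_1>\cdots>r_k$, and $i\preceq j$ if and only if $r_j\mid r_i$, so $q$ determines $\Omega$ and $x$.
The implication \textup{(3)}$\Rightarrow$\textup{(2)} holds for all multiplicities.
\end{theorem}

To test IDP, one forms the divisibility poset of the entries, checks that it is nested, and checks the formula in Definition~\ref{def:main}.
This takes time polynomial in the binary length of $q$.
The implication (1)$\Rightarrow$(2) is false for general lattice simplices, already in dimension three~\cite{FZ}.
Together with~\cite{BR}, it leads from IDP to $h^\ast$-unimodality in our class, in the spirit of \cite[Question 5.4]{BDS}, although the unimodality itself is known from~\cite{APP}.
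We do not obtain a classification for vectors with unrepeated entries.
Example~\ref{ex:sharp} shows that (1)$\Rightarrow$(3) can fail for them.

We owe several ideas to earlier work.
The height function $w$ used below comes from~\cite{BDS}.
As we recall it, the conjecture in~\cite{BDHLS} is also organized by naturally labeled posets, and we make no claim to that idea; no statement from that paper is used in our proofs.
Lemma~\ref{lem:chimney} is a form of the chimney construction of Haase, Paffenholz, Piechnik and Santos~\cite{HPPS}.
For an antichain with $x=(1,\ldots,1)$, the numbers $d_j$ form Sylvester's sequence, and triangulations of the related Sylvester simplices appear in~\cite{CCJP}.

In Section~\ref{sec:height} we restate IDP in terms of $w$ and describe the effect of adding one more entry.
In Section~\ref{sec:posets} we study the vectors $q(\Omega,x)$ and construct the triangulations.
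In Section~\ref{sec:repeated} we complete the proof of Theorem~\ref{thm:main} and count affine free sums.
Section~\ref{sec:future} lists open problems.

\section{IDP and the Height Function of $\Pq$}\label{sec:height}

\subsection{Coins and decompositions}
Let $\Pq$ be reflexive, and set $N:=1+q_1+\cdots+q_n$.
Let $r_1>\cdots>r_k$ be the distinct entries of $q$, with multiplicities $x_1,\ldots,x_k$.
We call the integers $m_j:=N/r_j$ the \emph{moduli} of $q$.
They satisfy
\begin{equation}\label{eq:unit}
m_1<\cdots<m_k\leq N,\qquad 1-\sum_{j=1}^k\frac{x_j}{m_j}=\frac1N.
\end{equation}
For an integer $b\geq0$, the \emph{height function} is
\begin{equation}\label{eq:w}
w(b):=b-\sum_{j=1}^kx_j\Big\lfloor\frac b{m_j}\Big\rfloor=\frac bN+\sum_{j=1}^kx_j\Big\{\frac b{m_j}\Big\},
\end{equation}
where braces denote fractional parts.
It is subadditive, and $w(b+N)=w(b)+1$.
We allow $k=0$, in which case $N=1$ and $w(b)=b$.

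\begin{definition}
A \emph{coin} is a positive integer $\gamma$ with $w(\gamma)=1$.
A \emph{decomposition} of $b$ is an expression $b=\sum_l\gamma_l$ as a sum of exactly $w(b)$ coins.
It \emph{respects} a positive integer $C$ if $\sum_l\fl{\gamma_l/C}=\fl{b/C}$.
\end{definition}

By~\eqref{eq:w}, the largest coin is $N$.
The inequality $\sum_l\fl{\gamma_l/C}\leq\fl{b/C}$ always holds, so only the reverse inequality ever needs checking.

Let $\cone(\Pq)$ be the cone spanned by $\{1\}\times\Pq$.
For a point $(h,u)\in\R\times\R^n$, we call $h$ its height and use the coordinates $a_i:=-u_i$ and $b:=h-\sum_iu_i$.
This change of coordinates is unimodular.
The coefficient of the vertex $-\sum_i q_ie_i$ in such a point is $b/N$, and that of $e_i$ is $bq_i/N-a_i$.
Therefore
\begin{equation}\label{eq:cone}
\cone(\Pq)=\{(b,a): b\geq0,\ a_i\leq bq_i/N\text{ for all }i\},\qquad h=b-\sum_ia_i.
\end{equation}
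The vertex $e_i$ becomes $(0,-e_i)$.

\begin{lemma}\label{lem:idp}
The simplex $\Pq$ is IDP if and only if every $b\geq0$ has a decomposition.
It suffices to consider $b<N$.
\end{lemma}

\begin{proof}
Let $v(b)$ be the point with first coordinate $b$ and $a_i=\fl{bq_i/N}$.
It has height $w(b)$.
Every other lattice point of the cone with first coordinate $b$ is obtained from $v(b)$ by adding points $(0,-e_i)$.
Thus the lattice points of height one are the $(0,-e_i)$ and the $v(\gamma)$ with $\gamma$ a coin.
No $(0,-e_i)$ can be subtracted from $v(b)$ inside the cone, so IDP gives a decomposition of $b$.
Conversely, for a decomposition $b=\sum\gamma_l$, the point $\sum v(\gamma_l)$ has first coordinate $b$ and height $w(b)$, and hence equals $v(b)$.
The last assertion follows from $w(b+N)=w(b)+1$.
\end{proof}

The necessary condition of \cite[Corollary 2.4]{BDS} says that each modulus is a coin.
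This is the case $b=m_j$ of the first part of the next lemma.

\begin{lemma}\label{lem:carry}
\begin{enumerate}[\upshape(1)]
\item If $m_j\mid b$, then $m_j$ divides every summand in every decomposition of $b$.
\item If all $x_j\geq2$, then a sum $b$ of two coins has $w(b)=2$, and a sum $b$ of three coins has $w(b)\neq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ is the sum of coins $\gamma_1,\ldots,\gamma_t$, then
\[
w(b)=t-\sum_jx_j\Big(\fl{b/m_j}-\sum_l\fl{\gamma_l/m_j}\Big),
\]
and each expression in parentheses is a nonnegative integer.
In a decomposition they all vanish, which gives (1).
If all $x_j\geq2$, then $w(b)\neq t-1$.
Moreover, \eqref{eq:w} then gives $\{\gamma/m_j\}<1/2$ for each coin $\gamma$, so the expressions in parentheses vanish when $t=2$.
\end{proof}

\subsection{Adjoining a modulus}\label{sub:step}
Let $w$ and $N$ be as above, let $c$ be a coin, and let $\xi\geq1$ be an integer.
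Set
\[
m:=c+\xi N,\qquad w^+(b):=w(b)-\xi\fl{b/m}.
\]
We define coins and decompositions for $w^+$ as we did for $w$, whether or not $w^+$ belongs to a reflexive simplex.
For $b\geq0$, put $\kappa:=\fl{b/m}$ and $y:=b-\kappa\xi N$, and write
\[
b=\pr y\kappa=y+\kappa\xi N=\kappa m+(y-\kappa c).
\]
The pairs that occur are exactly those with $\kappa\geq0$ and $\kappa c\leq y<\kappa c+m$.
In particular, $\pr y\kappa$ is defined when $\kappa=\fl{y/c}$, and also whenever $0\leq\kappa c\leq y\leq N$.

\begin{lemma}\label{lem:step}
\begin{enumerate}[\upshape(1)]
\item We have $w^+(\pr y\kappa)=w(y)$ and $\kappa m\leq\pr y\kappa\leq ym/c$.
The coins of $w^+$ are the numbers $\pr\gamma\kappa$ with $\gamma$ a coin of $w$ and $0\leq\kappa c\leq\gamma$.
\item If $\pr y\kappa=\sum_l\pr{\gamma_l}{\kappa_l}$ is a decomposition for $w^+$, then $\sum_l\kappa_l=\kappa$, and $y=\sum_l\gamma_l$ is a decomposition for $w$.
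If $\kappa=\fl{y/c}$, then $\kappa_l=\fl{\gamma_l/c}$ for all $l$, and the latter decomposition respects $c$.
\item If every $b<m$ has a decomposition for $w^+$, then every $y\geq0$ has one for $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $w(y+\kappa\xi N)=w(y)+\kappa\xi$ and $\kappa c\leq y$.
For (2), put $b=\pr y\kappa$.
Certainly $\sum\kappa_l\leq\kappa$.
Subadditivity of $w$ gives $w^+(b)+\xi\kappa\leq\sum_l(1+\xi\kappa_l)$, and there are $w^+(b)$ summands, so $\sum\kappa_l=\kappa$.
Hence $y=\sum\gamma_l$, with $w(y)$ summands.
The last claim of (2) follows from $\kappa_l\leq\fl{\gamma_l/c}$.
For (3), note that $w^+=w$ below $m$ and that $m>N$.
\end{proof}

\section{$q$-Vectors Indexed by Posets}\label{sec:posets}

\subsection{The moduli of $q(\Omega,x)$}
Fix a naturally labeled poset $\Omega$ on $[k]$ and a vector $x\in\Z_{>0}^k$.
An \emph{ideal} is a downward closed subset of $\Omega$.
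For an ideal $J$, set
\[
c_J:=\prod_{i\in J}d_i,\qquad\text{and put}\qquad m_j:=c_{\dn j}.
\]
Our inductions pass from the restriction of $(\Omega,x)$ to $[j-1]$ to its restriction to $[j]$.
We call these \emph{level $j-1$} and \emph{level $j$}.
The \emph{notation of step $j$} is
\[
I:=\dn j\setminus\{j\},\qquad c:=c_I,\qquad \xi:=x_j,\qquad m:=m_j,\qquad N:=c_{[j-1]},\qquad N^+:=c_{[j]}.
\]
Definition~\ref{def:main} gives $d_j=1+\xi N/c$, so
\begin{equation}\label{eq:step}
m=c+\xi N,\qquad N^+=Nm/c,\qquad c_J=c_{J\setminus j}\,m/c\quad\text{for each ideal $J\subseteq[j]$ containing $j$.}
\end{equation}
It follows that $m_j>N\geq m_{j-1}$ and $1/N-\xi/m=1/N^+$.
By induction, \eqref{eq:unit} holds at each level.
Since $r_j=c_{[k]}/m_j$, the vector $q(\Omega,x)$ defines a reflexive simplex with moduli $m_1<\cdots<m_k$.
In step $j$ we write $w$ and $w^+$ for the height functions of levels $j-1$ and $j$.

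\begin{lemma}\label{lem:ideals}
Let $J$ and $J'$ be ideals of $\Omega$.
\begin{enumerate}[\upshape(1)]
\item The number $c_J$ is a coin, and $c_J=\lcm(m_j:j\in J)$.
\item We have $c_{J'}\mid c_J$ if and only if $J'\subseteq J$.
\item If $c_J\mid b$, then $c_J$ divides every summand in every decomposition of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $k$, the case $k=0$ being trivial.
Use the notation of step $k$.
By induction $c$ is a coin of $w$, so Lemma~\ref{lem:step} applies.
If $k\notin J$, then $c_J=\pr{c_J}0$, and both claims follow from the previous level.
If $k\in J$, then $c_J=\pr{c_{J\setminus k}}{c_{J\setminus k}/c}$ is a coin of $w^+$.
Also, $d_k=m/c$ is coprime to $N/c$, and hence to its divisor $c_{J\setminus k}/c$.
Thus $\lcm(c_{J\setminus k},m)=c_{J\setminus k}d_k=c_J$.

By (1), $\lcm(c_J,c_{J'})=c_{J\cup J'}$.
This gives (2), because every $d_i\geq2$.
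Part (3) follows from (1) and Lemma~\ref{lem:carry}.
\end{proof}

In particular, each step is an instance of Subsection~\ref{sub:step}, and $i\preceq j$ if and only if $m_i\mid m_j$.
This proves the assertion in Theorem~\ref{thm:main} that $q$ determines $\Omega$ and $x$.
We also record that for an ideal $J\subseteq[j]$ containing $j$, equation~\eqref{eq:step} gives
\begin{equation}\label{eq:floor}
\big\lfloor\pr y\kappa/c_J\big\rfloor=\big\lfloor\kappa c/c_{J\setminus j}\big\rfloor.
\end{equation}

\subsection{Regular unimodular triangulations}
By a \emph{lexicographic order} on $\R^G$ we mean the total order obtained by comparing, one after another, the values of a finite spanning list of linear forms.
Every nonempty polytope has a least point in such an order, and this point is a vertex.
The following criterion is standard.

\begin{lemma}\label{lem:lp}
Let $P$ be a lattice polytope and let $(v_g)_{g\in G}$ be a finite family of lattice points of $\{1\}\times P$, with repetitions allowed.
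Suppose that $\R^G$ has a lexicographic order such that, for each lattice point $v\in\cone(P)$, the polytope $\{\lambda\in\R^G_{\geq0}:\sum\lambda_gv_g=v\}$ is nonempty and has an integral least point.
Then $P$ has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
The edges of these polytopes are parallel to circuits of the family $(v_g)$, of which there are finitely many up to scaling.
Let $\varphi_0,\varphi_1,\ldots$ define the order.
For small $\epsilon>0$, the form $\varphi=\sum_i\epsilon^i\varphi_i$ is nonzero on every circuit, with the sign prescribed by the order.
So the least point of each polytope is the unique minimizer of $\varphi$.
Using the coefficients of $\varphi$ as lifting heights gives a regular triangulation of $P$, and the minimizer is the expansion of $v$ in a simplicial cone of that triangulation.
These expansions are integral for all lattice points $v$, so the simplices are unimodular.
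\end{proof}

\begin{lemma}\label{lem:chimney}
Let $H$ be a finite set.
For $h\in H$, let $\mu_h\geq0$ be real and let $\alpha_h\leq\beta_h$ be integers.
Let $L$ be an integer with $\sum\mu_h\alpha_h\leq L\leq\sum\mu_h\beta_h$.
Consider the nonnegative arrays $(\nu_{h,t})$, indexed by $h\in H$ and the integers $t\in[\alpha_h,\beta_h]$, such that
\[
\sum_t\nu_{h,t}=\mu_h\quad\text{for all }h,\qquad\sum_{h,t}t\,\nu_{h,t}=L.
\]
They form a nonempty polytope.
If the $\mu_h$ are integers, then the face minimizing $\sum t^2\nu_{h,t}$ has integral vertices.
\end{lemma}

\begin{proof}
Some convex combination of the arrays supported at $t=\alpha_h$ and at $t=\beta_h$ is feasible.
Now take $\nu$ in the relative interior of the minimizing face.
If $\nu_{h,t}$ and $\nu_{h,t'}$ were positive with $t'\geq t+2$, then moving equal small masses from $t$ to $t+1$ and from $t'$ to $t'-1$ would lower the objective.
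So for each $h$, the support of $\nu$ lies in two consecutive values $t_h,t_h+1$.
The face consists of all feasible arrays with support contained in that of $\nu$.
In the coordinates $\nu_{h,t_h+1}$, taken over those $h$ that use both values, it is the box $\prod[0,\mu_h]$ cut by an equation fixing the coordinate sum at an integer.
Such a polytope is integral.
\end{proof}

Call a set $D$ of ideals \emph{nested} if it contains every $\dn j$ and if, for every $j$, the sets $J\cap[j]$ with $j\in J\in D$ form a chain.
Thus $\Omega$ is nested exactly when $\{\dn 1,\ldots,\dn k\}$ is.
To carry out an induction, we must keep track of all the ideals that later steps will use.

\begin{prop}\label{prop:lp}
Let $D$ be a nested set of ideals.
There exist a finite set $G$, a lexicographic order on $\R^G$, and integers $\gamma(g)\geq1$ and $a_J(g)\geq0$ for $g\in G$ and $J\in D$, with the following properties.
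\begin{enumerate}[\upshape(1)]
\item $\gamma(g)-\sum_jx_j\,a_{\dn j}(g)=1$.
\item $c_Ja_J(g)\leq c_{J'}a_{J'}(g)\leq\gamma(g)$ whenever $J'\subseteq J$ are in $D$.
\item For all integers $b\geq0$ and $\ell_J\leq b/c_J$, the polytope
\[
Q(b,\ell):=\Big\{\lambda\in\R^G_{\geq0}:\ \sum_g\lambda_g\gamma(g)=b,\ \ \sum_g\lambda_ga_J(g)\geq\ell_J\text{ for all }J\in D\Big\}
\]
is nonempty and has an integral least point.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=0$, take one element $g$ with $\gamma(g)=a_\emptyset(g)=1$.
For $k\geq1$, use the notation of step $k$.
The set $D^-:=\{J\setminus k:J\in D\}$ is nested at level $k-1$.
Let $G$, $\gamma$, $a_J$ and $Q$ be the data given for $D^-$ by induction.
We construct data $G^+$, $\gamma^+$, $a^+_J$ and $Q^+$ for $D$.

The members of $D$ that contain $k$ form a chain $\dn k=J_0\subset\cdots\subset J_s$.
Put $I_i:=J_i\setminus k$ and $K_i:=c_{I_i}/c$, and put $\rho_i:=K_i/K_{i-1}$ for $i\geq1$.
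These numbers are integers, $K_0=1$, and $c_{J_i}=mK_i$.
Let $G^+$ be the set of tuples $g^+=(g,\kappa_0,\ldots,\kappa_s)$ with $g\in G$ and with integers $\kappa_i$ satisfying
\begin{equation}\label{eq:chimneys}
0\leq\kappa_s\leq a_{I_s}(g),\qquad\rho_i\kappa_i\leq\kappa_{i-1}\leq a_{I_{i-1}}(g)\quad(1\leq i\leq s).
\end{equation}
By (2) for $D^-$, each of these intervals is nonempty when $\kappa_s,\kappa_{s-1},\ldots$ are chosen in turn.
Define
\[
\gamma^+(g^+):=\gamma(g)+\xi N\kappa_0,\qquad a^+_{J_i}(g^+):=\kappa_i,\qquad a^+_J(g^+):=a_J(g)+\xi N\kappa_0/c_J\quad(k\notin J).
\]

Property (1) follows from $N-\sum_{j<k}x_jN/m_j=1$.
For (2), first note that $K_i\kappa_i$ is weakly decreasing in $i$, and that $m\kappa_0=c\kappa_0+\xi N\kappa_0\leq\gamma^+(g^+)$.
This settles the ideals containing $k$.
For ideals not containing $k$, all three terms in (2) have increased by $\xi N\kappa_0$.
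Finally, if $k\notin J'\subseteq J_i$, then $J'\subseteq I_i$, and
\[
c_{J_i}\kappa_i=c_{I_i}\kappa_i+\xi NK_i\kappa_i\leq c_{J'}a_{J'}(g)+\xi N\kappa_0=c_{J'}a^+_{J'}(g^+).
\]

We prove (3) in three stages, listing the forms that define the new order as we go.
None of these forms depends on $b$ or $\ell$.

\emph{Stage 1.}
Set $L_s:=\max(\ell_{J_s},0)$ and $L_{i-1}:=\max(\ell_{J_{i-1}},\rho_iL_i)$.
Then $mK_iL_i\leq b$ for all $i$.
By~\eqref{eq:chimneys}, each $\lambda\in Q^+(b,\ell)$ satisfies $\sum\lambda_{g^+}\kappa_i\geq L_i$ for all $i$.
We begin our list with the forms $\sum\lambda_{g^+}\kappa_i$.
Let $F$ be the subset of $Q^+(b,\ell)$ on which they equal $L_i$ for all $i$.
We will see that $F$ is nonempty, so it contains the least point.

\emph{Stage 2.}
Put $y:=b-\xi NL_0$, so that $y\geq cL_0\geq c_{I_i}L_i\geq0$.
For $\lambda\in F$, let $\mu\in\R^G$ be the marginal of $\lambda$ obtained by summing over $\kappa_0,\ldots,\kappa_s$.
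It satisfies
\[
\sum\mu_g\gamma(g)=y,\qquad\sum\mu_ga_{I_i}(g)\geq L_i,\qquad\sum\mu_ga_J(g)\geq\ell_J-\xi NL_0/c_J\quad(k\notin J\in D).
\]
Each lower bound attached to an ideal $J\in D^-$ is an integer that is at most $y/c_J$.
Keeping the larger bound when an ideal appears twice, we see that these conditions define one of the polytopes $Q(y,\ell^-)$.
Conversely, every $\mu\in Q(y,\ell^-)$ is the marginal of a point of $F$.
To see this, apply Lemma~\ref{lem:chimney} to distribute $\kappa_s$ with total $L_s$, then $\kappa_{s-1}$ with total $L_{s-1}$, and so on.
Whatever choices were made earlier, the hypothesis of that lemma reads
\[
0\leq L_s\leq\sum\mu_ga_{I_s}(g)\qquad\text{or}\qquad\rho_iL_i\leq L_{i-1}\leq\sum\mu_ga_{I_{i-1}}(g),
\]
and these inequalities hold.
In particular $F\neq\emptyset$.
We append to our list the forms of the old order, applied to $\mu$.
By induction, minimizing them fixes $\mu$ at an integral point.

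\emph{Stage 3.}
For $i=s,s-1,\ldots,0$, append the form $\sum\lambda_{g^+}\kappa_i^2$, followed by all entries of the marginal of $\lambda$ on $(g,\kappa_i,\ldots,\kappa_s)$.
When we reach $i$, the marginal on $(g,\kappa_{i+1},\ldots,\kappa_s)$ is fixed and integral.
By the extension argument in Stage 2, the next marginal ranges over the entire polytope of Lemma~\ref{lem:chimney}.
The new forms select a vertex of its minimizing face, and that vertex is integral.
For $i=0$ this marginal is $\lambda$ itself.
\end{proof}

\begin{theorem}\label{thm:triang}
If $\Omega$ is nested and $q=q(\Omega,x)$ with $x\in\Z_{>0}^k$, then $\Pq$ has a regular unimodular triangulation.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:lp} to $D=\{\dn1,\ldots,\dn k\}$.
In the coordinates~\eqref{eq:cone}, let $v_g$ be the point with $b=\gamma(g)$ and with $a_i=a_{\dn j}(g)$ whenever $q_i=r_j$.
By properties (1) and (2), it is a lattice point of the cone at height one.
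Add the points $(0,-e_i)$ to this family.

Let $(b,a)$ be a lattice point of the cone, and put $\ell_{\dn j}:=\max\{a_i:q_i=r_j\}$.
In a nonnegative expansion of $(b,a)$, the coefficient of $(0,-e_i)$ is $\sum_g\lambda_ga_{\dn j}(g)-a_i$, where $q_i=r_j$.
So these expansions are identified with the points of $Q(b,\ell)$, and the identification preserves integrality.
Lemma~\ref{lem:lp} now applies.
\end{proof}

\section{$q$-Vectors With Repeated Entries}\label{sec:repeated}

We now show that IDP forces the form $q(\Omega,x)$.
The main point is that the $c_J$ are the only numbers that can be respected throughout two periods of the height function.
When the next entry of $q$ is repeated, its modulus is too large to affect these two periods.

\subsection{The numbers that decompositions can respect}
For an IDP simplex and $y\geq1$, let $M(y)$ be the largest coin that occurs in some decomposition of $y$.
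Then $M(y)=N$ for $y\geq N$.
In the notation of a step, we write $M$ and $M^+$ for the functions of the two levels.
By Lemma~\ref{lem:step}(3), IDP passes from each level to the previous one.

\begin{lemma}\label{lem:threshold}
Suppose that $q(\Omega,x)$ defines an IDP simplex and that all $x_j\geq2$.
Then there is no pair $(e,s)$, with $e=c_J$ for an ideal $J$ and with $s\geq1$ an integer, for which both of the following hold:
\begin{enumerate}[\upshape(a)]
\item $M(y)\geq(s+1)e$ for all $y\geq(s+1)e$;
\item $M(y)\geq2se$ for all $y\geq(2s+1)e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ the only coin is $1$, so (a) fails.
Let $k\geq1$, use the notation of step $k$, and suppose that $(e,s)$ satisfies (a) and (b) for $M^+$.
We produce a pair satisfying them for $M$, which completes the induction.

Suppose first that $k\in J$, and put $e':=c_{J\setminus k}=ec/m$.
Given $y\geq1$, let $b=\pr y{\fl{y/c}}$.
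If $y\geq te'$ for an integer $t$, then $b\geq te$, because $c\mid e'$.
Lemma~\ref{lem:step} also gives $M(y)\geq M^+(b)\,c/m$.
So $(e',s)$ is the required pair.

Suppose now that $k\notin J$, so that $e\mid N$ and $e=\pr e0$.
By (a), the number $A:=(s+1)e$ is a coin of $w^+$.
We claim that $B:=(2s+1)e$ is one as well.
Otherwise (b) and Lemma~\ref{lem:ideals}(3) show that $2se$ is a coin.
Then $A+A=2se+e+e$ is a sum of two coins and also of three, contrary to Lemma~\ref{lem:carry}(2).

It follows that $A+A$ and $B+e$ are two decompositions of $2A$.
Since $e$ divides both $A$ and $N$, Lemma~\ref{lem:step}(2) lets us write
\[
A=\pr{(s'+1)e}{\kappa},\qquad B=\pr{(2s'+1)e}{2\kappa},\qquad se=s'e+\kappa\xi N
\]
with integers $s',\kappa\geq0$.
As $B$ is a coin, $2\kappa c\leq(2s'+1)e\leq N$.

\emph{Case $s'\geq1$.}
For $i\in\{1,2\}$ and $(is'+1)e\leq y\leq N$, take $b=\pr y{i\kappa}\geq(is+1)e$.
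Each summand in a decomposition of $b$ has second coordinate at most $i\kappa$, so $M(y)\geq M^+(b)-i\kappa\xi N$.
This is at least $(s'+1)e$ for $i=1$ and at least $2s'e$ for $i=2$.
For $y>N$ the same bounds follow from $M(y)=N$.
So $(e,s')$ is the required pair.

\emph{Case $s'=0$.}
Here $\kappa\geq1$, $se=\kappa\xi N$, and $(\kappa+1)c\leq2\kappa c\leq e\leq N$.
For $i\in\{1,2\}$ and $(i\kappa+1)c\leq y\leq N$, take $b=\pr y{i\kappa+1}\geq(is+1)e$, and write $M^+(b)=\pr{\gamma'}{\kappa'}$.
Recall that $M(y)\geq\gamma'\geq\kappa'c$.
If $i=1$, then $\gamma'+\kappa'\xi N\geq e+\kappa\xi N$.
Thus $\kappa'\geq\kappa+1$ or $\gamma'\geq e$, and in both cases $\gamma'\geq(\kappa+1)c$.
If $i=2$, then $\gamma'+\kappa'\xi N\geq2\kappa\xi N$.
Since $\gamma'\leq N<\xi N$, we get $\kappa'\geq2\kappa$, and so $\gamma'\geq2\kappa c$.
For $y>N$ we again use $M(y)=N$.
So $(c,\kappa)$ is the required pair.
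\end{proof}

\begin{prop}\label{prop:rigid}
Suppose that $q(\Omega,x)$ defines an IDP simplex and that all $x_j\geq2$.
Let $1\leq C\leq c_{[k]}$ be an integer such that every $b<2c_{[k]}$ has a decomposition respecting $C$.
Then $C=c_J$ for some ideal $J$.
\end{prop}

\begin{proof}
The case $k=0$ is trivial, so we use induction and the notation of step $k$.
Note that $m>2N$.
Taking $b=C$ shows that $C$ is a coin of $w^+$.
Write
\[
C=\pr\gamma\kappa=\kappa m+\delta,\qquad\gamma=\kappa c+\delta\leq N,\qquad\delta\geq0.
\]

\emph{Case $\kappa=0$.}
Then $C\leq N$.
Since $w^+=w$ below $2N$, the induction hypothesis applies to $C$.

\emph{Case $\kappa\geq1$ and $\delta=0$.}
For $y<2N$, the number $b=\pr y{\fl{y/c}}$ is less than $2N^+$, and $\fl{b/C}=\fl{y/\gamma}$.
By Lemma~\ref{lem:step}(2), the summands in a decomposition of $b$ have the same form and satisfy the same identity.
So $y$ has a decomposition respecting $\gamma$.
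By induction $\gamma=c_J$ for an ideal $J\subseteq[k-1]$.
Since $c_I\mid\gamma$, we have $I\subseteq J$.
Hence $J\cup\{k\}$ is an ideal, and $C=\gamma m/c=c_{J\cup\{k\}}$.

We show that the two remaining cases cannot occur.

\emph{Case $\kappa\geq1$ and $0<\delta<\kappa c$.}
Put $T:=N/c>\kappa$ and $t:=\lceil T/\kappa\rceil$, so that $T\leq t\kappa\leq2T-2$.
Let $b:=(t\kappa+1)m$.
As $N^+=Tm$, we have $N^+<b<2N^+$.
Moreover $t\delta<t\kappa c<2N<m$, so $b\geq tC$.
Take a decomposition of $b$ respecting $C$.
Its summands are multiples $\kappa_lm$ of $m$.
Since $C>\kappa m$, we have $\fl{\kappa_lm/C}\leq(\kappa_l-1)/\kappa$.
Hence $\sum_l(\kappa_l-1)\geq t\kappa$, whereas $\sum_l\kappa_l=t\kappa+1$.
So there is only one summand, and $b$ is a coin.
This contradicts $b>N^+$.

\emph{Case $\kappa\geq1$ and $\delta\geq\kappa c$.}
Here $(\kappa+1)c\leq2\kappa c\leq\gamma\leq N$.
We verify (a) and (b) of Lemma~\ref{lem:threshold} for $M$ and the pair $(c,\kappa)$, which is a contradiction.
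Only $y\leq N$ needs attention.
For $i\in\{1,2\}$ and $(i\kappa+1)c\leq y\leq N$, let $b=\pr y{i\kappa+1}$.
Then $b\leq N^+$, and $b\geq(i\kappa+1)m\geq iC$ because $2\delta<m$.
Take a decomposition of $b$ respecting $C$.

If $i=1$, some summand $\pr{\gamma'}{\kappa'}$ is at least $C$.
Then $\kappa'\geq\kappa+1$ or $\gamma'\geq\gamma$, so $M(y)\geq\gamma'\geq(\kappa+1)c$.
If $i=2$, then either one summand is at least $2C$, or two summands are at least $C$.
In the first situation that summand has $\kappa'\geq2\kappa$.
In the second, one of the two has $\kappa'\leq\kappa$, and therefore $\gamma'\geq\gamma$.
Either way $M(y)\geq\gamma'\geq2\kappa c$.
\end{proof}

\subsection{Proof of the classification}
In the next two propositions, $\Pq$ is reflexive and IDP, and every entry of $q$ larger than $1$ is repeated.
Thus $x_j\geq2$ for $j<k$, and $x_k\geq2$ unless $r_k=1$.

\begin{prop}\label{prop:poset}
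We have $q=q(\Omega,x)$ for a naturally labeled poset $\Omega$.
\end{prop}

\begin{proof}
Let $w_q$ be the height function of $q$.
Assume inductively that $m_1,\ldots,m_{j-1}$ are the moduli given by a poset on $[j-1]$ with multiplicities $x_1,\ldots,x_{j-1}$.
This is vacuous for $j=1$.
Let $w$ and $N$ belong to that poset, and put $m:=m_j$ and $\xi:=x_j$.
By~\eqref{eq:unit},
\[
\varepsilon:=1-\sum_{i\leq j}\frac{x_i}{m_i}=\frac1N-\frac\xi m>0.
\]
So $c:=m-\xi N$ is positive, and $\varepsilon=c/(Nm)$.
Lemma~\ref{lem:carry}(1) gives $1=w_q(m)=w(m)-\xi=w(c)$.
Thus $c$ is a coin of $w$, and we are in the setting of Subsection~\ref{sub:step}.

We claim that $w_q(b)=w^+(b)$ for all $b<2/\varepsilon$.
This is clear if $j=k$.
If $j<k$, it is enough to show that $m_{j+1}\geq2/\varepsilon$.
When $x_{j+1}\geq2$, this follows from $x_{j+1}/m_{j+1}<\varepsilon$.
Otherwise $j+1=k$ and $x_k=r_k=1$, and then~\eqref{eq:unit} gives $\varepsilon=2/m_k$.

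Consequently every $b<2Nm/c$ has a decomposition for $w^+$.
By Lemma~\ref{lem:step}(3), level $j-1$ is IDP.
For $y<2N$ we have $\pr y{\fl{y/c}}<2Nm/c$, so Lemma~\ref{lem:step}(2) gives a decomposition of $y$ that respects $c$.
Proposition~\ref{prop:rigid} now shows that $c=c_I$ for an ideal $I\subseteq[j-1]$.
Extend the poset by setting $\dn j:=I\cup\{j\}$.
By~\eqref{eq:step}, its last modulus is $c+\xi N=m_j$.
This completes the induction.
The moduli and multiplicities determine $q$ through~\eqref{eq:unit}.
\end{proof}

\begin{prop}\label{prop:nested}
The poset in Proposition~\ref{prop:poset} is nested.
\end{prop}

\begin{proof}
Put $E_j:=\{\dn u\cap[j]:u>j\}$.
We first show, by downward induction on $j$, that at level $j$ every nonnegative integer has one decomposition respecting all the $c_J$ with $J\in E_j$.
For $j=k$ this is IDP.
In the notation of step $j$, we have $E_{j-1}=\{I\}\cup\{J\setminus j:J\in E_j\}$.
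Given $y$, take such a decomposition of $\pr y{\fl{y/c}}$.
By Lemma~\ref{lem:step}(2), the induced decomposition of $y$ respects $c_I$, and $\kappa_l=\fl{\gamma_l/c}$.
If $j\notin J\in E_j$, it respects $c_J$, because $c_J\mid N$.
If $j\in J\in E_j$, it respects $c_{J\setminus j}$ by~\eqref{eq:floor}.

Now suppose that $J_1,J_2\in E_j$ both contain $j$ and are incomparable.
In the notation of step $j$, put $C_i:=c_{J_i\setminus j}$.
These are multiples of $c$, and by Lemma~\ref{lem:ideals} neither divides the other.
We may assume that $C_1<C_2$.
Let $\kappa c$ be the least multiple of $C_1$ exceeding $C_2$, so that $C_2<\kappa c<2C_2$.
Then $\pr{2C_2}\kappa$ is defined.
Take a decomposition of it that respects $c_{J_1}$ and $c_{J_2}$.

Lemmas~\ref{lem:carry} and~\ref{lem:ideals} show that $C_2+C_2$ is the only decomposition of $2C_2$ at level $j-1$.
So our decomposition is $\pr{C_2}{\kappa_1}+\pr{C_2}{\kappa_2}$, with $\kappa_1+\kappa_2=\kappa$ and $\kappa_lc\leq C_2$.
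Apply~\eqref{eq:floor}.
Since the decomposition respects $c_{J_2}$ and $\kappa c>C_2$, one of the numbers $\kappa_lc$ equals $C_2$.
Since it respects $c_{J_1}$ and $C_1\mid\kappa c$, both numbers $\kappa_lc$ are multiples of $C_1$.
Thus $C_1\mid C_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:triang} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) holds for every lattice polytope.
Propositions~\ref{prop:poset} and~\ref{prop:nested} give (1)$\Rightarrow$(3).
The uniqueness of $\Omega$ and $x$ was noted after Lemma~\ref{lem:ideals}.
\end{proof}

\begin{example}
For $k=2$, the chain gives $(r_1,r_2)=(1+x_2,1)$, and the antichain gives $r_2=1+x_1$ and $r_1=1+x_2r_2$.
These are the two families of \cite[Theorem 4.1]{BDS}.

The nesting condition first matters for $k=5$.
Let the strict relations of $\Omega$ be $1,3\prec4$ and $2,3\prec5$, and let every $x_j=2$.
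Then $(d_1,\ldots,d_5)=(3,7,43,15,91)$, and the moduli are $3$, $7$, $43$, $1935$ and $27391$.
By Lemma~\ref{lem:ideals}, this simplex satisfies the necessary condition of~\cite{BDS}.
It is not IDP, because $\Omega$ is not nested.
\end{example}

\begin{example}[Unrepeated entries]\label{ex:sharp}
The vector $q=(3,6,20,30)$ has $N=60$ and moduli $2,3,10,20$.
Its divisibility poset, with all multiplicities equal to $1$, would give the moduli $2,3,8,32$.
So $q$ is not of the form $q(\Omega,x)$.
We check that $\Pq$ is nevertheless IDP.

Write $0<b<60$ in mixed radix as $b=20t_3+10t_2+2t_1+t_0$, with $t_3\leq2$, $t_1\leq4$ and $t_2,t_0\leq1$.
Put $A:=t_3+t_1$, $E:=t_2+t_0$ and $R:=b\bmod3$.
A direct calculation gives $3w(b)=A+2E+R$.
Since $E\leq2$, we have $A+R\geq1$.
So there are nonnegative integers $A'\leq A$, $E'\leq E$ and $R'\leq R$ with $A'+2E'+R'=3$.
Lower the digits of $b$ to obtain a number $\gamma$ with digit sums $A'$ and $E'$.
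Then $\gamma\equiv2A'+E'\equiv R'\pmod 3$, so $w(\gamma)=1$ and $w(b-\gamma)=w(b)-1$.
By induction $b$ has a decomposition.
\end{example}

\subsection{Enumeration and affine free sums}
Following~\cite{BD,BDS}, we say that $\Pq$ is an \emph{affine free sum} if $q=(q',sq'')$, where $q'$ and $q''$ are nonempty vectors defining reflexive simplices and $s=1+\sum_iq'_i$.
In \cite[Question 5.2]{BDS} it is asked how common these are among the reflexive IDP simplices of a given dimension.

Let $p_k$ be the number of nested posets on $[k]$.
There are $1,2,7,40,357$ naturally labeled posets for $k=1,\ldots,5$.
Only two of them are not nested, namely the two zigzags on $[5]$ whose middle element is labeled $3$.
Hence $(p_1,\ldots,p_5)=(1,2,7,40,355)$.

\begin{lemma}\label{lem:count}
For $0<i<k$, we have $p_k\geq\binom ki\,p_i\,p_{k-i}$.
In particular, $p_k\geq kp_{k-1}$ and $p_k\geq k!$.
\end{lemma}

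\begin{proof}
Take nested posets $\Omega_1$ on $[i]$ and $\Omega_2$ on $\{i+1,\ldots,k\}$.
For distinct $u,v\in\Omega_2$, write $u\lhd v$ if the least element of the symmetric difference of $\dn u$ and $\dn v$ lies in $\dn v$.
This is a total order extending $\Omega_2$.
There are $\binom ki$ maps $f\colon\Omega_2\to\{0,\ldots,i\}$ that weakly increase along $\lhd$.
For each of them, placing $[f(u)]$ below $u$ for every $u\in\Omega_2$ gives a naturally labeled poset on $[k]$.
This poset determines $\Omega_1$, $\Omega_2$ and $f$.

It remains to check that it is nested.
For $j\leq i$, every new set $\dn u\cap[j]$ with $u\succeq j$ is all of $[j]$.
For $j>i$, take $u\lhd v$ above $j$.
In $\Omega_2$ the sets $\dn u\cap[j]$ and $\dn v\cap[j]$ are comparable, so the first is contained in the second by the definition of $\lhd$.
Adding $[f(u)]\subseteq[f(v)]$ preserves this inclusion.
\end{proof}

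\begin{corollary}\label{cor:count}
\begin{enumerate}[\upshape(1)]
\item For each $x\in\Z_{\geq2}^k$, exactly $p_k$ vectors $q$ with multiplicities $x$ define reflexive IDP simplices.
The fraction of them that are affine free sums is at most $4/k$.
\item Among the reflexive IDP simplices $\Pq$ of dimension $n$ in which every entry of $q$ is repeated, the fraction of affine free sums is $O(1/n)$.
\item There are at least $n!$ vectors $q$ of length $n$, with unrestricted multiplicities, that define reflexive IDP simplices.
The fraction of affine free sums among all such vectors has lower limit $0$ as $n\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The count in (1) is Theorem~\ref{thm:main}.
Suppose that $q(\Omega,x)=(q',sq'')$ is an affine free sum.
The entries of $q'$ are less than $s$, so they are the $r_j$ with $j>i$, for some $0<i<k$.
Equation~\eqref{eq:unit} at levels $i$ and $k$ gives $s=c_{[k]}/c_{[i]}$.
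Reflexivity for $q'$ then says that $c_{[i]}\mid m_j$, that is, $[i]\subseteq\dn j$, for all $j>i$.
At most $p_ip_{k-i}$ nested posets have this property.
By Lemma~\ref{lem:count}, the fraction is at most $\sum_{0<i<k}\binom ki^{-1}\leq4/k$.

For (2), at most $2^np_{\fl{n/3}}$ of the vectors have $k\leq n/3$.
For large $n$, the total number is at least $p_{\fl{n/2}}\geq(n/3)^{n/6-1}p_{\fl{n/3}}$.
So these vectors form a fraction $o(1/n)$, and we apply (1) to the others.

For (3), let $A_n$ be the number of vectors in question, which is finite by~\eqref{eq:unit}.
Let $F_n$ count the affine free sums among them.
Theorem~\ref{thm:triang} with $x=(1,\ldots,1)$ gives $A_n\geq p_n\geq n!$.
Suppose that $q=(q',sq'')$ is an IDP affine free sum, and put $N'':=1+\sum_iq''_i$.
The height functions satisfy $w_q(b)=w_{q''}(b)$ for $b\leq N''$, and $w_q(N''b)=w_{q'}(b)$ for all $b$.
By~\eqref{eq:unit}, the number $N''$ is the least common multiple of the moduli of $q''$.
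So Lemmas~\ref{lem:idp} and~\ref{lem:carry} show that both summands are IDP, and therefore $F_n\leq\sum_{0<i<n}A_iA_{n-i}$.
Also $F_n\geq1$ for $n\geq2$, by the chain on two elements.
If the lower limit of $F_n/A_n$ were positive, we would have $A_n\leq K\sum_{0<i<n}A_iA_{n-i}$ for a constant $K$ and all $n\geq2$.
Since $A_1=1$, comparison with the Catalan recurrence would give $A_n\leq(4K)^{n-1}$, contradicting $A_n\geq n!$.
\end{proof}

\section{Future Directions}\label{sec:future}

We used repeated entries in two main ways.
They keep the sum of two coins from being a coin, and they place the next modulus beyond two periods of the height function.
Both effects are absent in Example~\ref{ex:sharp}.

\begin{question}
Which reflexive IDP simplices $\Pq$ do not come from nested posets?
Does each of them have a regular unimodular triangulation?
\end{question}

An estimate for the number of such simplices could also sharpen Corollary~\ref{cor:count}(3).

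\begin{question}
Without any assumption on multiplicities, does the fraction of affine free sums tend to $0$?
\end{question}

Finally, Lemma~\ref{lem:idp} does not need reflexivity, although the moduli are then rational numbers.
We do not know whether every IDP simplex has a unimodal $h^\ast$-polynomial.
Ferroni's counterexamples~\cite{Ferroni} are not simplices, and the case of prime normalized volume is settled in~\cite{LZ}.

\begin{question}
Is there a version of Theorem~\ref{thm:main} for rational moduli?
If so, does it imply $h^\ast$-unimodality for all IDP simplices $\Pq$ with repeated entries?
\end{question}

\end{document}
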